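\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{theorem}

\theorembodyfont{\itshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\par\addvspace{0.1cm}\noindent \bf Proof. }}{\hfill$\Box$\par\medskip}

\def\a{\alpha}
\def\an{{\alpha-m}}
\def\e{\varepsilon}
\def\Om{\varOmega}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\interior#1{\mathring{#1}}
\def\hV{\widehat V^{(\alpha)}_{\varOmega}}
\def\av#1{\langle #1\rangle}

\title{\bf Uniqueness of generalized centers of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

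\maketitle

\begin{abstract}
We show that the $r^{\alpha-2}$-potential of a planar convex body has exactly one critical point for every $\alpha>1$.
This settles the planar case of O'Hara's conjecture on the uniqueness of $r^{\alpha-m}$-centers and, for $\alpha=2$, a conjecture of Hensley from 1976 on the logarithmic center.
We obtain the same conclusion in $\mathbb{R}^m$ for a class of bodies that contains all convex bodies of revolution.
We also show that every convex body in $\mathbb{R}^m$ has a unique center if $\alpha\ge m+\frac12$, which was known for $\alpha\ge m+1$.
\end{abstract}

\section{Introduction}
Let $\Om$ be a convex body in $\RR^m$ $(m\ge2)$. For $\a>0$ its $r^\an$-potential is
\[
V^{(\a)}_\Om(x)=\int_\Om|x-y|^\an\,d\mu(y),
\]
where $\mu$ is the Lebesgue measure. O'Hara (\cite{O1}) extended it to $\a\le0$ by renormalization and introduced the {\em $r^\an$-centers} of $\Om$. For positive $\a$ they are the maximum points of $V^{(\a)}_\Om$ if $\a<m$, the minimum points if $\a>m$, and the maximum points of the log potential if $\a=m$. For $0<\a\le1$ they had been studied by Moszy\'nska (\cite{M}) under the name of {\em radial centers}.

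The center is unique if $\a\le1$ or $\a\ge m+1$ (\cite[Theorems 3.12 and 3.15]{O1}, see also \cite{M,HMP}). The reason is that the potential is concave on the interior of $\Om$ in the first case and convex in the second. A proof along the same lines for the other exponents was proposed in \cite{H}, but the examples in \cite[Remark 3.13]{O1} indicate that the potential is then neither concave nor convex in general. In that remark O'Hara conjectured that {\sl a convex body has a unique $r^\an$-center for every $\a$}. The case $m=\a=2$ had already been conjectured by Hensley (\cite{He}), who proved it for convex regions with a line of symmetry.

As far as we know, uniqueness for $1<\a<m+1$ has been obtained only under further assumptions on the shape. O'Hara proved it for large parallel bodies (\cite{O2}) and for nearly spherical bodies (\cite{O3}). Sakata (\cite{Sa}) proved it, for a wider class of kernels, for non-obtuse triangles and for bodies of revolution whose sectional volume is a concave function along the axis. The latter condition excludes circular cones when $m\ge3$, and he asked whether uniqueness holds for all axially symmetric convex bodies.

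We first prove the conjecture in the plane. In fact, for any planar convex body and any $\a>1$, the potential has only one critical point in $\RR^2$ (Theorem \ref{thm_plane}). This point is non-degenerate and depends analytically on $\a$. The proof does not use concavity of the potential. Two critical points would give two homothetic convex curves that cross at least four times, by the classical argument of Sturm and Hurwitz on sign changes, whereas such curves cross at most twice.

The argument allows an arbitrary weight on the circle of directions. We use this to prove uniqueness, for all $m$ and all $\a>1$, when the sections of $\Om$ orthogonal to an axis are dilates of one symmetric convex body (Theorem \ref{thm_axis}). This answers Sakata's question on bodies of revolution for the $r^\an$-potentials.

Next we study arbitrary convex bodies in $\RR^m$. We show that if $m+\frac12\le\a<m+1$ then $V^{(\a)}_\Om$ has convex sublevel sets, although it need not be a convex function, and that the center is unique (Theorem \ref{thm_general}). The localization method of Lov\'asz and Simonovits (\cite{LS}), in the form given by Fradelizi and Gu\'edon (\cite{FG}), reduces this to an inequality on a segment, which we prove by a variational argument.

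We do not prove the conjecture in full. For general convex bodies it remains open when $m\ge3$ and $1<\a<m+\frac12$. At the end of the paper we show that the convexity of the level sets fails at $\a=m$, so that the last method cannot cover this whole range.

\medskip
{\bf Assumption and notation}.

A {\em convex body} is a compact convex set with non-empty interior. No regularity of the boundary is required. We assume $\a>1$ from now on, as the case $\a\le1$ is known.

We write $\interior\Om$ for the interior of $\Om$, $B_r(x)$ for the closed ball of radius $r$ about $x$, and $\sigma$ for the Lebesgue measure of a sphere. We put $\Om_{-x}=\{y-x\,|\,y\in\Om\}$. The support function of a convex body $K$ is denoted by $h_K$ and, if $0\in\interior K$, its radial function by $\rho_K(v)=\max\{r\ge0\,|\,rv\in K\}$. See \cite{Sch} for the standard facts of convex geometry.

\section{The potential of a convex body}
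\subsection{Definition}
The following normalization, taken from \cite{O3}, lets us treat all the exponents together.

\begin{definition}\rm
Put
\[
\hV(x)=\frac1{m-\a}\,V^{(\a)}_\Om(x)\quad(\a\ne m),\qquad
\widehat V^{(m)}_\Om(x)=-\int_\Om\log|x-y|\,d\mu(y).
\]
An {\em $r^\an$-center} of $\Om$ is a maximum point of $\hV$ in $\RR^m$.
\end{definition}

Up to an additive constant, the kernel of $\hV$ is $k_\a(r)=\int_r^1t^{\a-m-1}\,dt$.

\subsection{Basic properties}
The next lemma is essentially contained in \cite{O1}. We include the proof since our boundaries are not assumed to be piecewise $C^1$.

\begin{lemma}\label{lem_basic}
Let $\Om$ be a convex body in $\RR^m$.
\begin{enumerate}
\item[{\rm (1)}] The function $\hV$ is of class $C^1$ on $\RR^m$, and
\begin{equation}\label{f_grad}
\nabla\hV(x)=\int_\Om|y-x|^{\a-m-2}(y-x)\,d\mu(y).
\end{equation}
\item[{\rm (2)}] An $r^\an$-center exists, and all the critical points of $\hV$ lie in $\interior\Om$.
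\item[{\rm (3)}] If $x\in\interior\Om$ then
\begin{equation}\label{f_grad_radial}
\nabla\hV(x)=\frac1{\a-1}\int_{S^{m-1}}\big(\rho_{\Om_{-x}}(v)\big)^{\a-1}\,v\,d\sigma(v).
\end{equation}
\item[{\rm (4)}] The gradient $\nabla\hV(x)$ is real analytic in $(x,\a)\in\interior\Om\times(1,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $\a>1$, the gradient of $k_\a(|x|)$ is locally integrable, and $\chi_\Om$ is bounded with compact support.

(2) The metric projection onto $\Om$ does not increase the distance to any point of $\Om$. Hence a maximum point of $\hV$ in $\Om$ is a maximum point in $\RR^m$. If $x\not\in\interior\Om$, there is a vector $u$ with $(y-x)\cdot u>0$ for all $y\in\interior\Om$, and \eqref{f_grad} gives $\nabla\hV(x)\cdot u>0$.

(3) This is \eqref{f_grad} in polar coordinates about $x$.

(4) Let $B\subset\Om$ be a ball and $x\in\interior B$. The integral \eqref{f_grad} over $\Om\setminus B$ is analytic in $(x,\a)$. So is the integral over $B$, because it equals $-\int_{\partial B}k_\a(|x-y|)\,n\,d\sigma(y)$, where $n$ is the outer unit normal.
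\end{proof}

\section{Uniqueness of centers for all the exponents}
\subsection{Homothetic convex bodies in the plane}
We begin with two classical facts, in the form that we need. By an {\em arc} we mean a connected subset of $S^1$, which may be empty or the whole circle.

\begin{lemma}\label{lem_arc}
Let $K$ and $L=\lambda K+a$ $(0<\lambda\le1,\ a\in\RR^2)$ be convex bodies in $\RR^2$, both of which contain the origin in the interior. Then $\{v\in S^1\,|\,\rho_L(v)>\rho_K(v)\}$ is an arc.
\end{lemma}
\begin{proof}
The set in question is the image of $L\setminus K$ under $y\mapsto y/|y|$. So it is enough to show that $L\setminus K$ is connected.

The function $h_K(u)-h_L(u)=(1-\lambda)h_K(u)-a\cdot u$ is convex. Therefore $W=\{u\in\RR^2\,|\,h_K(u)<h_L(u)\}$ is a convex set. For $u\in W$ the cap $C_u=\{y\in L\,|\,y\cdot u>h_K(u)\}$ is non-empty and convex, and $L\setminus K=\bigcup_{u\in W}C_u$ by the separation theorem. A point of $C_u$ belongs to $C_{u'}$ for all $u'$ close to $u$. Hence the component of $L\setminus K$ that contains $C_u$ is locally constant in $u$, and so it is constant on $W$.
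\end{proof}

\begin{lemma}\label{lem_sign}
Let $\varphi$ be an integrable function on $S^1$ with
\[
\int_{S^1}\varphi(v)\,d\sigma(v)=0\quad\mbox{and}\quad\int_{S^1}\varphi(v)\,v\,d\sigma(v)=0 .
\]
If there is an arc $J$ such that $\varphi\le0$ a.e.\ on $J$ and $\varphi\ge0$ a.e.\ on $S^1\setminus J$, then $\varphi=0$ a.e.
\end{lemma}
\begin{proof}
If $J$ or its complement has measure zero, the first condition suffices. Otherwise, let $l$ be an affine function on $\RR^2$ that vanishes on the line through the endpoints of $J$ and is negative in the interior of $J$. Then $l\varphi\ge0$ a.e.\ and $\int_{S^1}l\varphi\,d\sigma=0$.
\end{proof}

\begin{proposition}\label{prop_key}
Let $\varPi$ be a convex body in $\RR^2$, let $\beta>0$, and let $\omega$ be an integrable function on $S^1$ which is positive a.e. Then at most one point $x\in\interior\varPi$ satisfies
\begin{equation}\label{f_balance}
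\int_{S^1}\big(\rho_{\varPi_{-x}}(v)\big)^\beta\,v\,\omega(v)\,d\sigma(v)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Suppose $x_0$ and $x_1$ satisfy \eqref{f_balance}. Put $K=\varPi_{-x_0}$ and $L=\lambda\varPi_{-x_1}$, where $\lambda>0$ is chosen so that
\[
\int_{S^1}\rho_K^{\,\beta}\,\omega\,d\sigma=\int_{S^1}\rho_L^{\,\beta}\,\omega\,d\sigma .
\]
Exchanging $x_0$ and $x_1$ if necessary, we may assume $\lambda\le1$. Note that $L=\lambda K+\lambda(x_0-x_1)$.

Put $\varphi=(\rho_K^{\,\beta}-\rho_L^{\,\beta})\,\omega$. It satisfies the first condition of Lemma \ref{lem_sign} by the choice of $\lambda$, the second by \eqref{f_balance}, and the sign condition by Lemma \ref{lem_arc}. Hence $\rho_K=\rho_L$ a.e., and $K=L$ by continuity. Comparing the areas we get $\lambda=1$, and then $x_0=x_1$ as $K$ is bounded.
\end{proof}

\subsection{Planar convex bodies}
\begin{theorem}\label{thm_plane}
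Let $\Om$ be a convex body in $\RR^2$ and $\a>1$. Then $\hV$ has exactly one critical point in $\RR^2$. In particular, the $r^{\a-2}$-center of $\Om$ is unique.
\end{theorem}
\begin{proof}
By Lemma \ref{lem_basic} (2) a critical point exists, and any critical point lies in $\interior\Om$. By \eqref{f_grad_radial} it satisfies \eqref{f_balance} with $\varPi=\Om$, $\beta=\a-1$ and $\omega=1$. Now apply Proposition \ref{prop_key}.
\end{proof}

Together with \cite[Theorem 3.12]{O1}, this proves O'Hara's conjecture for $m=2$. The case $\a=2$ is Hensley's conjecture.

\begin{proposition}\label{prop_nondegenerate}
Let $\Om$ be a convex body in $\RR^2$. The Hessian of $\hV$ at the $r^{\a-2}$-center is negative definite, and the center is a real analytic function of $\a\in(1,\infty)$.
\end{proposition}
\begin{proof}
We may assume that the center is the origin. As it is a maximum point, we have only to show that the Hessian $H$ is non-singular. The analyticity then follows from Lemma \ref{lem_basic} (4), the implicit function theorem, and Theorem \ref{thm_plane}.

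Suppose $He=0$ for a unit vector $e$. Let $\ell$ be the gauge function of $\Om$, so that $\rho_{\Om_{-x}}(v)$ is the positive solution $r$ of $\ell(x+rv)=1$. For almost all $v$ the function $\ell$ is differentiable at $v$, and then the derivative of $\rho_{\Om_{-x}}(v)$ at $x=0$ in the direction $e$ is $-\rho_\Om(v)\,\partial_e\ell(v)$. As $\rho_{\Om_{-x}}(v)$ is concave in $x$ and bounded, it is Lipschitz near $x=0$ uniformly in $v$. So we may differentiate \eqref{f_grad_radial} to get
\[
0=He=-\int_{S^1}\rho_\Om(v)^{\a-1}\,\partial_e\ell(v)\,v\,d\sigma(v).
\]
Choose a constant $c$ so that $\varphi=\rho_\Om^{\,\a-1}(\partial_e\ell-c)$ has integral zero. Since the origin is a critical point, we also have $\int_{S^1}\varphi\,v\,d\sigma=0$.

Let $w$ be either unit vector orthogonal to $e$. The function $t\mapsto\ell(w+te)$ is convex, and $\partial_e\ell$ is homogeneous of degree $0$. Therefore $\partial_e\ell$ is non-decreasing, from $-\ell(-e)<0$ to $\ell(e)>0$, along each of the two half circles from $-e$ to $e$. Thus $\{\varphi<0\}$ is an arc up to a null set. Lemma \ref{lem_sign} implies that $\partial_e\ell$ is constant a.e., which is a contradiction.
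\end{proof}

\subsection{Convex bodies with homothetic sections}
Let $m\ge3$, and let $A=-A$ be a convex body in $\RR^{m-1}$. Let $R\ge0$ be a continuous concave function on an interval $[t_0,t_1]$ $(t_0<t_1)$ which is not identically zero. We consider the convex body
\begin{equation}\label{f_axis_body}
\Om=\{(t,y')\in\RR\times\RR^{m-1}\,|\,t_0\le t\le t_1,\ y'\in R(t)A\}.
\end{equation}
When $A$ is a ball we obtain all the convex bodies of revolution. Other examples are right pyramids and double pyramids over centrally symmetric bases, and their frusta.

\begin{lemma}\label{lem_on_axis}
If $\Om$ is given by \eqref{f_axis_body}, every critical point of $\hV$ lies on the axis $\RR\times\{0\}$.
\end{lemma}
\begin{proof}
Let $(x_1,x')\in\interior\Om$ with $x'\ne0$. For $|\tau|\le1$ put $x(\tau)=(x_1,\tau x')$ and
\[
F_r(\tau)=\mu\big(\Om\cap B_r(x(\tau))\big)^{1/m}.
\]
The function $F_r$ is positive and even, and it is concave by the Brunn--Minkowski inequality. Hence $F_r(0)\ge F_r(1)$, and for $0\le\tau\le1$
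\[
F_r(\tau)^m-F_r(1)^m\ge m(1-\tau)\,F_r(1)^{m-1}\big(F_r(0)-F_r(1)\big).
\]
Put $d(\tau)=\max_{y\in\Om}|y-x(\tau)|$. The symmetry $y'\mapsto-y'$ of $\Om$ gives $d(1)^2\ge d(0)^2+|x'|^2$, and we have $F_r(0)>F_r(1)$ whenever $d(0)<r<d(1)$. By Fubini's theorem, there is therefore a constant $C>0$ such that
\[
\hV(x(\tau))-\hV(x(1))=\int_0^\infty\big(F_r(\tau)^m-F_r(1)^m\big)\,r^{\a-m-1}\,dr\ge C(1-\tau)
\]
for $0\le\tau\le1$. So $x(1)$ is not a critical point. The points outside $\interior\Om$ are excluded by Lemma \ref{lem_basic} (2).
\end{proof}

\begin{theorem}\label{thm_axis}
Let $\Om\subset\RR^m$ be given by \eqref{f_axis_body} and $\a>1$. Then $\hV$ has exactly one critical point in $\RR^m$. In particular, every convex body of revolution has a unique $r^\an$-center.
\end{theorem}
\begin{proof}
Let $\varPi=\{(t,r)\,|\,t_0\le t\le t_1,\ |r|\le R(t)\}$, which is a convex body in $\RR^2$. For $(t,r)\ne(0,0)$ put
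\[
\omega(t,r)=|r|^{m-2}\int_{S^{m-2}}\rho_A(w)^{m-1}\big(t^2+r^2\rho_A(w)^2\big)^{\frac{\a-m-2}2}\,d\sigma(w).
\]
This function is continuous, even in $r$, positive for $r\ne0$, and homogeneous of degree $\a-4$.

Let $(x_1,0)\in\interior\Om$, and let $\xi=(x_1,0)$ be the corresponding point of $\interior\varPi$. Substituting $y'=r\rho_A(w)\,w$ in \eqref{f_grad} we obtain
\begin{align*}
\frac{\partial\hV}{\partial x_1}(x_1,0)
&=\frac12\int_\varPi(t-x_1)\,\omega(t-x_1,r)\,dt\,dr\\
&=\frac1{2(\a-1)}\int_{S^1}\big(\rho_{\varPi_{-\xi}}(v)\big)^{\a-1}\,v_1\,\omega(v)\,d\sigma(v).
\end{align*}
The last integral with $v_2$ in place of $v_1$ vanishes by symmetry. Hence, if $(x_1,0)$ is a critical point, $\xi$ satisfies \eqref{f_balance} with $\beta=\a-1$. The theorem follows from Proposition \ref{prop_key} and Lemmas \ref{lem_basic} (2) and \ref{lem_on_axis}.
\end{proof}

\section{Uniqueness of centers for \boldmath $\a\ge m+\frac12$}
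\subsection{An inequality on a segment}
By a {\em needle} we mean a probability measure which is either a Dirac measure or is carried by a compact segment, with density proportional to $e^{-ct}$ for some $c\in\RR$, where $t$ is an affine parameter.

Let $\nu$ be a needle in $\RR$ and $s\ge1$. Let $\EE$ denote the integral with respect to the probability measure proportional to $(1+t^2)^{-s/2}\,d\nu(t)$. Put
\begin{equation}\label{def_T}
z=\EE[t],\qquad T(\nu,s)=1+z^2-s\,\EE\!\left[\frac{(t-z)^2}{1+t^2}\right].
\end{equation}

\begin{lemma}\label{lem_needle}
If $1\le s\le\frac32$ then $T(\nu,s)>0$ for any needle $\nu$ in $\RR$.
\end{lemma}
\begin{proof}
Put $X=t-z$, $Y=1+zt$, and $\av F=\EE\big[F/(1+t^2)\big]$. We will use $\EE[X]=0$ and the identities
\begin{equation}\label{f_XY}
X^2+Y^2=(1+z^2)(1+t^2),\quad X+zY=(1+z^2)\,t,\quad Y-zX=1+z^2 .
\end{equation}

(1) We first reduce the problem to a minimizer. Fix an interval $[-M,M]$, and let $\mathcal N$ be the set of needles supported in it. This set is weakly compact. Indeed, along a subsequence the endpoints converge and $c$ converges in $[-\infty,\infty]$, and the limit is a Dirac measure if the length tends to $0$ or $|c|\to\infty$. The function $T$ is continuous on $\mathcal N\times[1,\frac32]$. When $s=1$ we have $T=\av{Y^2}$, which is positive because $\EE[Y]=1+z^2$.

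Assume that the lemma fails. Then for some $M$ and some $s\in(1,\frac32]$ the minimum of $T(\,\cdot\,,s)$ on $\mathcal N$ is $0$. Let $\nu$ be a minimizer. It is not a Dirac measure, for which $T=1+z^2$. So $\EE$ has a density proportional to $e^{-ct}(1+t^2)^{-s/2}$ on an interval $[a,b]$ with $a<z<b$. Let $N>0$ and $P>0$ be the values of this density at $a$ and $b$. After a reflection we may assume $z\ge0$. Put $k=\sqrt{s-1}$, so that $k^2\le\frac12$. Since $T=0$,
\begin{equation}\label{f_second_moments}
s\av{X^2}=1+z^2,\qquad s\av{Y^2}=k^2(1+z^2).
\end{equation}

(2) Next we compute some moments. For a polynomial $\psi$, integration by parts gives
\begin{equation}\label{f_parts}
\Lambda(\psi):=\EE[\psi']-s\av{t\psi}=c\,\EE[\psi]+P\psi(b)-N\psi(a).
\end{equation}
In particular $\Lambda(X)=P(b-z)+N(z-a)>0$. On the other hand, by \eqref{f_XY} and \eqref{f_second_moments},
\[
(1+z^2)\Lambda(X)=1+z^2-s\av{X^2}-sz\av{XY}=-sz\av{XY}.
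\]
Hence $z>0$. Put $p=\Lambda(X)/z^2>0$, so that $s\av{XY}=-pz(1+z^2)$. The inequality $\av{XY}^2\le\av{X^2}\av{Y^2}$ gives the first of the two estimates
\begin{equation}\label{f_two_bounds}
pz\le k,\qquad N(z-a)\le pz^2,
\end{equation}
and the second follows from $P>0$.

The last identity in \eqref{f_XY} gives $s\av X=-(1+p)z$. As $1+t^2=X^2+2zX+1+z^2$, we have $0=\EE[X]=\av{X^3}+2z\av{X^2}+(1+z^2)\av X$, and therefore
\begin{equation}\label{f_third_moment}
s\av{X^3}=-(1-p)\,z\,(1+z^2).
\end{equation}

(3) We now use the minimality of $\nu$. If the measure that defines $\EE$ receives an infinitesimal increment $\zeta$ and is normalized again, then $z$ changes by $\int X\,d\zeta$. The partial derivative of the expression \eqref{def_T} with respect to $z$ is $2z+2s\av X=-2pz$, and the normalization has no further effect to first order because $T=0$. So $T$ changes by $\int\Theta\,d\zeta$, where
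\[
\Theta=1+z^2-\frac{sX^2}{1+t^2}-2pzX
=(1+z^2)\left(\frac{Y^2-k^2X^2}{X^2+Y^2}-\frac{2pzX}{Y-zX}\right).
\]
Since $\EE[\Theta]=0$, this means
\[
\frac{\partial T}{\partial c}=-\EE[X\Theta],\qquad
\frac{\partial T}{\partial a}=-N\Theta(a),\qquad
\frac{\partial T}{\partial b}=P\Theta(b).
\]
Within $\mathcal N$ we can vary $c$ freely, increase $a$, and decrease $b$. Therefore
\begin{equation}\label{f_minimality}
\EE[X\Theta]=0,\qquad\Theta(a)\le0,\qquad\Theta(b)\le0 .
\end{equation}
By \eqref{f_third_moment} the first condition reads $\EE[X^2]=(1+z^2)(1-p)/(2p)$. In particular $p<1$.

Put
\[
\psi=(1+p)XY-z(1-p)(1+t^2).
\]
As $\EE[XY]=z\,\EE[X^2]$ and $\EE[1+t^2]=(1+z^2)(1+p)/(2p)$, we have $\EE[\psi]=0$. From $tY=z(1+t^2)+X$ we get $\Lambda(XY)=T=0$. Also $\Lambda(1+t^2)=(2-s)z=(1-k^2)z$. Thus \eqref{f_parts} yields
\begin{equation}\label{f_ends}
N\psi(a)=P\psi(b)+(1-k^2)(1-p)z^2 .
\end{equation}
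To estimate the values at the endpoints we use the following form of $\psi$, which comes from the first identity in \eqref{f_XY}:
\begin{equation}\label{f_psi}
(1+z^2)\,\psi=p\,(X+zY)(Y+zX)+(X-zY)(Y-zX).
\end{equation}

(4) We claim that $\psi(b)\ge0$. At $t=b$ both $X$ and $Y$ are positive. Put $\eta=X(b)/Y(b)$. Then $z\eta<1$ as $Y-zX>0$. By \eqref{f_psi} we have to show
\begin{equation}\label{f_right_end}
p\,(z+\eta)(1+z\eta)\ge(z-\eta)(1-z\eta).
\end{equation}
This is clear if $\eta\ge z$. Suppose $\eta<z$. As $k\le1$, the condition $\Theta(b)\le0$ implies
\[
p\ge\frac{(1-z\eta)(1-\eta^2)}{2z\eta\,(1+\eta^2)},
\]
and \eqref{f_right_end} follows from the identity
\begin{multline*}
(1-\eta^2)(z+\eta)(1+z\eta)-2z\eta(1+\eta^2)(z-\eta)\\
=(1+\eta^2)(z-\eta)(1-z\eta)+2\eta(1-z^2\eta^2),
\end{multline*}
whose right hand side is positive.

(5) Now \eqref{f_ends} gives
\begin{equation}\label{f_left_lower}
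N\psi(a)\ge(1-k^2)(1-p)z^2>0 .
\end{equation}
Hence $XY>0$ at $t=a$, by the definition of $\psi$. Put $\tau=Y(a)/X(a)>0$. As $X(a)=-(z-a)$, the last identity in \eqref{f_XY} reads $1+z^2=(z-a)(z-\tau)$, so that $\tau<z$. The condition $\Theta(a)\le0$ becomes
\[
\frac{2pz}{z-\tau}\le\delta,\qquad\mbox{where }\ \delta=\frac{k^2-\tau^2}{1+\tau^2}.
\]
In particular $\tau<k$. By \eqref{f_psi} and $z+\tau<2z$,
\[
0<\frac{\psi(a)}{z-a}=\frac{p\,(z+\tau)}{z-\tau}\,(1+z\tau)+z\tau-1<(1+\delta)\,z\tau-(1-\delta).
\]
Combining this with \eqref{f_left_lower} and \eqref{f_two_bounds} we obtain
\[
(1-k^2)(1-p)<pz\,(1+\delta)\,\tau-p\,(1-\delta)\le k\,(1+\delta)\,\tau-p\,(1-\delta).
\]
Here $\delta<k^2$, and $(1+\delta)\tau=(1+k^2)\tau/(1+\tau^2)<k$ because $\tau/(1+\tau^2)$ is increasing on $[0,1]$. It follows that
\[
(1-k^2)(1-p)<k^2-p\,(1-k^2),
\]
that is, $k^2>\frac12$. This is a contradiction.
\end{proof}

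\subsection{Convexity of sublevel sets}
We use the following case of the localization theorem of Fradelizi and Gu\'edon.

\begin{theorem}\label{thm_FG}{\rm (\cite{FG})}
Let $K\subset\RR^m$ be a compact convex set, and let $f$ and $g$ be continuous functions on $K$. Consider the log-concave probability measures $\nu$ supported in $K$ with $\int f\,d\nu\ge0$. If there is such a measure, the supremum of $\int g\,d\nu$ among them is attained by a needle.
\end{theorem}

\begin{proposition}\label{prop_quasiconvex}
Let $\nu$ be a log-concave probability measure on $\RR^m$ with compact support, and let $\frac12\le\gamma<1$. Then all the sublevel sets of
\[
W_\nu(x)=\int|x-y|^\gamma\,d\nu(y)
\]
are convex.
\end{proposition}
\begin{proof}
Assume that there are points $x_0,x_1$ and a point $x$ on the segment between them with
\begin{equation}\label{f_bump}
W_\nu(x)>\max\{W_\nu(x_0),\,W_\nu(x_1)\}.
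\end{equation}
Put $f_i(y)=|x-y|^\gamma-|x_i-y|^\gamma$. Applying Theorem \ref{thm_FG} with $f=f_0-\int f_0\,d\nu$ and $g=f_1$, we find a needle that also satisfies \eqref{f_bump}. So we may assume that $\nu$ is a needle.

For small $\e>0$ the inequality \eqref{f_bump} remains true for the smooth function
\[
W^\e(x)=\int\big(|x-y|^2+\e^2\big)^{\gamma/2}\,d\nu(y).
\]
Hence the restriction of $W^\e$ to the segment has a maximum at an interior point, which we take as the origin. Let $e$ be the unit direction of the segment, regarded as a vector in $\RR^m\times\{0\}\subset\RR^{m+1}$. Put $\hat y=(y,\e)\in\RR^{m+1}$ and $s=2-\gamma\in(1,\frac32]$. The conditions $\partial_eW^\e(0)=0$ and $\partial_e^2W^\e(0)\le0$ read
\begin{equation}\label{f_first_second}
\int(e\cdot\hat y)\,|\hat y|^{-s}\,d\nu=0,\qquad
\int\left(1-s\,\frac{(e\cdot\hat y)^2}{|\hat y|^2}\right)|\hat y|^{-s}\,d\nu\le0 .
\end{equation}

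On the support of $\nu$, the points $\hat y$ lie on a line that misses the origin. We write them as $\hat y=h(n+tw)$, where $h>0$ and $n,w$ are orthonormal, and regard $\nu$ as a needle in the variable $t$. Then $|\hat y|^2=h^2(1+t^2)$. In the notation of \eqref{def_T}, the first condition in \eqref{f_first_second} says $e\cdot n=-z\,(e\cdot w)$. Therefore
\[
e\cdot\hat y=h\,(e\cdot w)(t-z),\qquad(1+z^2)(e\cdot w)^2=(e\cdot n)^2+(e\cdot w)^2\le1 .
\]
The second condition then gives
\[
1\le s\,(e\cdot w)^2\,\EE\!\left[\frac{(t-z)^2}{1+t^2}\right]\le\frac s{1+z^2}\,\EE\!\left[\frac{(t-z)^2}{1+t^2}\right].
\]
This means $T(\nu,s)\le0$, which contradicts Lemma \ref{lem_needle}.
\end{proof}

\begin{theorem}\label{thm_general}
Let $\Om$ be a convex body in $\RR^m$ and $m+\frac12\le\a<m+1$. Then all the sublevel sets of $V^{(\a)}_\Om$ are convex, and $\Om$ has a unique $r^\an$-center.
\end{theorem}
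\begin{proof}
The uniform probability measure on $\Om$ is log-concave, so the first statement follows from Proposition \ref{prop_quasiconvex} with $\gamma=\an$.

In particular the set of centers is convex. By Lemma \ref{lem_basic} (2) it is non-empty and contained in $\interior\Om$. Suppose it contains two points, and let $l$ be the line through them. Then $V^{(\a)}_\Om$ is constant on a segment in $l$, and hence on $l\cap\interior\Om$ by Lemma \ref{lem_basic} (4). By continuity the endpoints of $l\cap\Om$ are also centers. As they lie on $\partial\Om$, this is a contradiction.
\end{proof}

\subsection{The remaining range}
Theorems \ref{thm_plane}, \ref{thm_axis} and \ref{thm_general}, together with \cite[Theorems 3.12 and 3.15]{O1}, give the following. The assumption on the boundary is only inherited from \cite{O1}.

\begin{corollary}
A convex body $\Om\subset\RR^m$ with a piecewise $C^1$ boundary has a unique $r^\an$-center in each of the following cases.
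\begin{enumerate}
\item[{\rm (1)}] $m=2$, and $\a$ is any real number.
\item[{\rm (2)}] $\Om$ is congruent to a body of the form \eqref{f_axis_body}, and $\a$ is any real number.
\item[{\rm (3)}] $\a\le1$ or $\a\ge m+\frac12$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
We do not claim that $m+\frac12$ is the best constant for the convexity of the sublevel sets. However, this convexity does not extend to the log potential.

Let $\nu$ be uniform on $[-1,M]$ and $s=2$. As $M\to\infty$ we have $z\to\infty$. Since $(t-z)^2\le(1+z^2)(1+t^2)$, dominated convergence gives
\[
\lim_{M\to\infty}\frac{T(\nu,2)}{1+z^2}
=1-2\,\frac{\int_{-1}^\infty(1+t^2)^{-2}\,dt}{\int_{-1}^\infty(1+t^2)^{-1}\,dt}=-\frac2{3\pi}.
\]
Fix $M$ with $T(\nu,2)<0$, and let $I$ be the segment $[-1,M]\times\{1\}$ in $\RR^2\subset\RR^m$. The computation in the proof of Proposition \ref{prop_quasiconvex} shows that the restriction of $x\mapsto\int_I\log|x-y|\,dy$ to the line spanned by $(1,-z)$ has a strict local maximum at the origin. So an inequality of the type \eqref{f_bump} holds for three points near the origin. It persists when $I$ is replaced by a sufficiently thin box around $I$, and then also when $\log r$ is replaced by $r^{\an}$ with $\an>0$ small.
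\end{remark}

\begin{problem}\rm
Let $m\ge3$ and $1<\a<m+\frac12$. Does every convex body in $\RR^m$ have a unique $r^\an$-center? In particular, does the Newton potential of a convex body in $\RR^3$ have only one maximum point?
\end{problem}

\end{document}
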